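\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bk}{{\overline{k}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}

\title{Special correspondences and\\ a short proof of the Main Tool Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Zainoulline's theorem that rationality of a cycle
of codimension less than $\dim X/(p-1)$ can be tested over the function
field of a variety $X$ with a special correspondence, and that this bound
is sharp. The proof rests on one cycle on $X$ which becomes divisible by
$p$ over $k(X)$ and whose degree is not divisible by $p^2$. It uses the
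formal properties of Steenrod operations on Chow groups, and needs no
cobordism, motivic decompositions or theorems on characteristic numbers.

\noindent
MSC: 14C15, 14C25, 55S10
\end{abstract}

\section{Introduction}

The Main Tool Lemma of A.~Vishik \cite{Vi07} allows one to test
rationality of a cycle of small codimension over the function field of a
quadric. In \cite{Za09} K.~Zainoulline obtained an analogue for every prime
$p$, with the quadric replaced by a variety carrying a special
correspondence of M.~Rost. The purpose of this note is to derive his theorem
directly from the definition of such a correspondence.

Let $k$ be a field of characteristic $0$ with algebraic closure $\bk$, and
let $p$ be a prime. For a smooth variety $V$ we write $\CH(V)$ for the
integral Chow ring and $\Ch(V)$ for its quotient by the multiples of $p$
and the $p$-primary torsion. The latter should not be confused with
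$\CH(V)/p$. A cycle is \emph{defined over} a subfield if it comes from that
subfield by extension of scalars. Cycles need not be homogeneous, and $\deg$
is the degree of the zero-dimensional component. The sign $\equiv$ means
congruence modulo $p$ unless another modulus is given.

Throughout, $X$ is a smooth proper variety over $k$ and $K=k(X)$. As the
notation $\bk(X)$ presupposes, $X$ is geometrically irreducible.

\begin{dfn}(\cite[Def.~5.1]{Ro06}, see also \cite[Def.~4.2]{Se16})
Let $\dim X=n=(p-1)d>0$. A cycle $\sigma\in\CH^d(X\times X)$ is a
\emph{special correspondence} if its pull-backs to $X^3$ satisfy
$\sigma_{13}=\sigma_{12}+\sigma_{23}$ and if
$p_{1*}(\sigma^{p-1})=e\cdot[X]$ with $e$ coprime to $p$.
\end{dfn}

Restrict both conditions to the generic point of the first factor. If
$H\in\CH^d(X_K)$ is the restriction of $\sigma$, they become
\begin{equation}\label{spec}
\sigma_K=1\times H-H\times 1,\qquad \deg H^{p-1}=e\not\equiv 0.
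\end{equation}
This is all we shall use about $\sigma$.

\begin{thm}\label{main}{\rm(\cite[Thm.~1.3]{Za09})}
Suppose that $X$ has a special correspondence and that every zero-cycle on
$X$ has degree divisible by $p$. Then $X$ is a $d$-splitting variety mod $p$
for $d=\frac{n}{p-1}$. That is, for every smooth quasi-projective variety
$Y$ over $k$, every $m<d$ and every $y\in\Ch^m(Y_\bk)$,
$$
y\text{ is defined over }k\quad\Longleftrightarrow\quad
y_{\bk(X)}\text{ is defined over }k(X).
$$
The value $d$ is optimal: for $m=d$ the equivalence fails for some $Y$ and $y$.
\end{thm}

The proof in \cite{Za09} uses Landweber-Novikov operations in algebraic
cobordism, the Rost motive of $X$ lifted to cobordism, and Rost's theorem
\cite[Thm.~9.9]{Ro06} on a characteristic number of $X$.
N.~Karpenko and A.~Merkurjev later proved stronger statements under the
extra hypothesis that $X$ is \emph{$A$-trivial}, i.e.\ that zero-cycles are
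determined by their degree over every field where $X$ has a point. One of
them \cite[Thm.~4.3]{KM13} rests on a computation of the Chow groups of Rost
motives. The other \cite[Thm.~SC.1]{KM13} uses Steenrod operations, as
Karpenko \cite{Ka13} and R.~Fino \cite{Fi13} did for quadrics, and is the
closest to our argument.

From these works we take the general plan, which goes back to Vishik: spread
the cycle out over $X\times Y$, compose it with $\sigma^{p-1}$, get a
relation from the vanishing of a high Steenrod operation, lift it to
integral cycles and divide by $p$. The laborious part of this plan has been
to evaluate the lifted relation term by term modulo $p^2$. We remove that
part by choosing a relation which has as a factor one cycle $v\in\CH(X)$
with $v_K$ divisible by $p$, much as a high power of the hyperplane class of
a split quadric is divisible by $2$. Everything involving $Y$ is then
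needed only modulo $p$, where it consists of a single term. The place of
Rost's characteristic number is taken by $\deg v$, which reduces to a
binomial coefficient. No result of the papers mentioned above is assumed.

It was suggested in \cite[\S1]{KM13} that $A$-triviality should be added to
the hypotheses of Theorem~\ref{main}. Step III of Section~\ref{descent}
shows that the theorem holds without it.

\section{A cycle divisible by $p$ over $k(X)$}

In this section we recall the Steenrod operations, prove two lemmas on
degrees of cycles on $X_K$, and construct the cycle $v$.

Let $X$ be as in Theorem~\ref{main}. By Chow's lemma and resolution of
singularities there is a birational morphism $X'\to X$ with $X'$ smooth and
projective. The hypotheses pass to $X'$ (pull back $\sigma$, push forward
zero-cycles), and the conclusion depends only on the function field. So we
assume from now on that $X$ is projective.

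\begin{ntt}
We use the following facts from \cite{Br03}. For smooth quasi-projective
varieties $V$ over fields of characteristic $\ne p$ there is a ring
endomorphism $S=\sum_{i\ge0}S^i$ of $\CH(V)/p$ which commutes with
pull-backs and field extensions. The operation $S^i$ raises codimension by
$i(p-1)$, and for $x$ of codimension $j$ we have $S^0(x)=x$, $S^j(x)=x^p$ and
$S^i(x)=0$ for $i>j$. For the projection $p_V\colon X\times V\to V$,
\begin{equation}\label{RR}
S(p_{V*}(x))=p_{V*}(c\cdot S(x)).
\end{equation}
Here $c=\prod_j(1+\xi_j^{p-1})^{-1}\in\CH(X)$, where the $\xi_j$ are the
Chern roots of $T_X$, and we omit the pull-back from $X$ to $X\times V$ in
the notation. Note that $c-1$ has components of positive codimension only.
\end{ntt}

\begin{ntt}
A cycle $f\in\CH(X\times V)$ acts on cycles on $X$, over any extension of
$k$, by $f_\star(\beta)=p_{V*}(\beta\cdot f)$. Its composite with
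$g\in\CH(X\times X)$ is $f\circ g=p_{13*}(g_{12}\cdot f_{23})$, so that
$f\circ(\alpha\times\beta)=\alpha\times f_\star(\beta)$.
Set $\pi=\sigma^{p-1}$. From \eqref{spec} and the polynomial congruence
$(b-a)^{p-1}\equiv\sum_j a^jb^{p-1-j}$ we get
\begin{equation}\label{comp}
\pi_K\equiv\sum_{j=0}^{p-1}H^j\times H^{p-1-j},\qquad
(f\circ\pi)_K\equiv\sum_{j=0}^{p-1}H^j\times f_\star(H^{p-1-j}).
\end{equation}
\end{ntt}

Call a cycle $\alpha$ on $X_K$ \emph{numerically trivial} if
$\deg(\alpha\beta)\equiv0$ for all $\beta\in\CH(X_K)$. The first lemma is
due to Rost. We prove it by the trace argument of
\cite[Lemmas~3.1 and 3.3]{KM13}, applied directly to cycles.

\begin{lem}\label{num}{\rm(cf.~\cite[Lemma~9.3]{Ro06})}
If $\alpha\in\CH^i(X)$ and $i>0$, then $\alpha_K$ is numerically trivial.
\end{lem}

\begin{proof}
Let $\beta\in\CH^{n-i}(X_K)$. Choose $b\in\CH^{n-i}(X\times X)$ restricting
to $\beta$ on the generic fibre of $p_1$, and put
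$$
f=b\cdot(1\times\alpha),\qquad t_j=H^j\times f_\star(H^{p-1-j}),\qquad
a_j=\deg\big(f_K\cdot(H^{p-1-j}\times H^j)\big).
$$
Then $t_j\circ t_j=a_jt_j$, the restriction of $t_j$ to the diagonal has
degree $a_j$, and $t_l\circ t_j=0$ for $l\neq j$ by dimension. Restrict the
composite of $p-1$ copies of $f\circ\pi$ to the diagonal. This gives a
zero-cycle on $X$ over $k$, and computing its degree by \eqref{comp} we find
$$
a_0^{p-1}+\dots+a_{p-1}^{p-1}\equiv0.
$$
Each of the $p$ summands is $0$ or $1$ modulo $p$, and the last one is $0$
because $\alpha_KH^{p-1}=0$. So all of them are $0$. Finally,
$p_{1*}(f)=\deg(\alpha_K\beta)\cdot[X]$, whence
$e\deg(\alpha_K\beta)=a_0\equiv0$.
\end{proof}

Applying the lemma to $c-1$ and using \eqref{RR} with $V$ a point, we obtain
for every cycle $\beta$ on $X_K$
\begin{equation}\label{wu}
\deg(c\beta)\equiv\deg\beta,\qquad
\deg S(\beta)\equiv\deg(c\,S(\beta))\equiv\deg\beta.
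\end{equation}
In particular, $\deg S^i(\beta)\equiv0$ for $i>0$.

The next two lemmas are in the spirit of the computations of
\cite[Sect.~9]{Ro06} and \cite[Appendix~SC]{KM13}.

\begin{lem}\label{SH}
The cycle $S^i(H)$ is numerically trivial for every $i>0$.
\end{lem}

\begin{proof}
We use induction on $i$. Put $h=S^i(H)$. Since $S$ is multiplicative,
$S^i(H^{j+1})$ is the sum of $(j+1)H^jh$ and of multiples of the cycles
$S^l(H)$ with $0<l<i$. By \eqref{wu} and the induction hypothesis,
$\deg(H^jh)\equiv0$ for $0\le j\le p-2$. For $j=p-1$ the same holds by
dimension. Now $S^i(\sigma)_K=1\times h-h\times1$, so \eqref{comp} gives
$$
p_{2*}\big(S^i(\sigma)\cdot\pi\big)_K\equiv
eh-\sum_{j=0}^{p-1}\deg(H^jh)\,H^{p-1-j}\equiv eh.
$$
Thus $h$ is defined over $k$, and Lemma~\ref{num} applies.
\end{proof}

Lift the components of $S(\sigma)$ to homogeneous integral cycles, taking
$\sigma^p$ as the lift of $S^d(\sigma)$. Let $s\in\CH(X\times X)$ be their
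sum, and define
$$
v=p_{2*}(s^{p-1})-e\in\CH(X).
$$

\begin{lem}\label{v}
We have $v_K=pw$ for some $w\in\CH(X_K)$ with $\deg w\not\equiv0$.
\end{lem}

\begin{proof}
Let $g\in\CH(X_K)$ be a lift of $S(H)$. Then
$$
s_K=D+p\theta,\quad\text{where } D=1\times g-g\times1
\text{ and }\theta\in\CH(X_K\times X_K).
$$
By \eqref{wu} we have $\deg g^j\equiv\deg H^j$, which is $0$ for $j<p-1$ and
$e$ for $j=p-1$. Hence
$v_K\equiv\sum_{j=0}^{p-1}\deg(g^j)\,g^{p-1-j}-e\equiv0$.

It remains to show that $p^2$ does not divide $\deg v$. We have
$$
\deg v=\deg s^{p-1}\equiv
\deg D^{p-1}+(p-1)\deg(p\theta\cdot D^{p-2})\pmod{p^2}.
$$
The first term is an integral combination of the numbers
$\deg(g^j)\deg(g^{p-1-j})$. These vanish for $j=0$ and $j=p-1$, and are
otherwise products of two multiples of $p$. In the second term we may
replace $D$ by $\sigma_K$, by the projection formula, since $g-H$ is
numerically trivial (Lemma~\ref{SH}). After that only the component of
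$p\theta=s_K-D$ of codimension $pd$ contributes. As $pd>n$, the cycle $D$
has no such component, so it equals $\sigma_K^p$. Therefore
$$
\deg v\equiv(p-1)\deg\sigma^{2p-2}
=\pm(p-1)\binom{2p-2}{p-1}e^2\pmod{p^2},
$$
and $p$ divides the right-hand side exactly once.
\end{proof}

\section{Descent of a cycle to $k$}\label{descent}

We now deduce Theorem~\ref{main}. In Step I we show that $v$ yields a
relation modulo $p$ on $Y$, and in Step II we divide this relation by $p$.
Step III applies the result to the given cycle $y$, and Step IV treats
optimality. In the first three steps $Y$ is smooth and quasi-projective over
$k$, and $m<d$. We write $[\,\cdot\,]^m$ for the component of codimension $m$.

\paragraph{I.}
The relation holds over $k$ and for an arbitrary cycle on $X\times Y$ of
codimension $m$.

\begin{lem}\label{rel}
For every $x\in\CH^m(X\times Y)$ we have
$\big[p_{Y*}(c\,v\,S(x))\big]^m=0$ in $\CH^m(Y)/p$.
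\end{lem}

\begin{proof}
Consider the cycle $(1\times c\times1)\cdot S(\pi_{12}\,x_{23})$ on
$X\times X\times Y$. Its push-forward along the first factor is
$c\cdot p_{2*}(S(\pi))\cdot S(x)=c\,(v+e)\,S(x)$. By \eqref{RR}, its
push-forward along the second factor is $S(x\circ\pi)$. Pushing both down to
$Y$ and using \eqref{RR} again, we obtain
$$
p_{Y*}(c\,v\,S(x))=p_{Y*}\big(S(x\circ\pi)\big)-e\,S(p_{Y*}(x)).
$$
Here $p_{Y*}(x)=0$, since its codimension $m-n$ is negative. So the
component of codimension $m$ is $p_{Y*}(S^d(x\circ\pi))$. It vanishes
because $x\circ\pi$ has codimension $m<d$.
\end{proof}

\paragraph{II.}
Over $K$, dividing the relation by $p$ amounts to replacing $v$ by $w$.

\begin{lem}\label{div}
For every $f\in\CH^m(X\times Y)$ the class of $f_\star(H^{p-1})$ in
$\Ch^m(Y_K)$ is defined over $k$.
\end{lem}

\begin{proof}
Put $y'=f_\star(H^{p-1})$ and $x=f\circ\pi$. For $j>0$ the cycle
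$f_\star(H^{p-1-j})$ has codimension $m-jd<0$, so $x_K\equiv1\times y'$ by
\eqref{comp}. Let $t\in\CH(X\times Y)$ be any lift of $S(x)$. Then
$t_K\equiv1\times S(y')$.

By Lemma~\ref{rel}, $[p_{Y*}(c\,v\,t)]^m=pz$ for some $z\in\CH^m(Y)$. Since
$v_K=pw$, the difference of $z_K$ and $[p_{Y*}(c\,w\,t_K)]^m$ is killed by
$p$. Hence in $\Ch^m(Y_K)$
$$
z_K=\big[p_{Y*}\big(cw\times S(y')\big)\big]^m=\deg(cw)\cdot y'.
$$
By \eqref{wu} and Lemma~\ref{v}, $\deg(cw)\equiv\deg w\not\equiv0$.
\end{proof}

\paragraph{III.}
Let $L$ be an algebraic closure of $\bk(X)$. We need two standard facts.
\begin{itemize}
\item[(a)] A zero-cycle of degree $0$ is divisible by $p$ in $\CH_0(X_L)$.
Indeed, any two closed points lie on an irreducible curve, and the group of
$L$-points of the Jacobian of its normalisation is divisible.
\item[(b)] The map $\Ch(Y_\bk)\to\Ch(Y_L)$ is injective. Indeed, let
$a\in\CH(Y_\bk)$ satisfy $p^r(a_L-pb)=0$ with $b\in\CH(Y_L)$. The cycle $b$
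and this equation descend to a finitely generated extension of $\bk$, and
hence spread out over $U\times Y_\bk$ for some smooth $\bk$-variety $U$.
Restriction to a closed point of $U$ gives $p^r(a-pb')=0$ with
$b'\in\CH(Y_\bk)$.
\end{itemize}

The implication $\Rightarrow$ of the theorem is obvious. Conversely, let
$y\in\Ch^m(Y_\bk)$ and suppose that $y_{\bk(X)}$ is the image of
$u\in\CH^m(Y_K)$. Choose $f\in\CH^m(X\times Y)$ restricting to $u$ on the
generic fibre over $X$. In other words, $u=f_\star(\eta)$, where $\eta$ is
the rational point of $X_K$ given by the generic point of $X$.

By (a) we have $H^{p-1}\equiv e\eta$ over $L$. By Lemma~\ref{div} there is
$z\in\Ch^m(Y)$ with $z_K=f_\star(H^{p-1})$. Thus
$$
z_L=e\,f_\star(\eta)_L=e\,u_L=e\,y_L\quad\text{in }\Ch^m(Y_L).
$$
By (b), $z_\bk=ey$. As $e$ is invertible modulo $p$, the cycle $y$ is defined
over $k$.

\paragraph{IV.}
For optimality we use the cycle $H$, as in \cite{Za09}. Take $Y=X$, choose a
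point $a\in X(\bk)$, and let $y\in\Ch^d(X_\bk)$ be the restriction of
$\sigma_\bk$ to $\{a\}\times X_\bk$. By \eqref{spec} we have
$y_{\bk(X)}=H_{\bk(X)}$, which is defined over $k(X)$. If $y$ came from
$z\in\CH^d(X)$, then $z^{p-1}$ would be a zero-cycle on $X$ of degree
congruent to $e\not\equiv0$, contrary to the hypothesis. This completes the
proof of Theorem~\ref{main}.\qed

\begin{rem}
Characteristic $0$ was needed only to make $X$ projective. For projective
$X$ the proof works in any characteristic different from $p$. If moreover
$X$ is $A$-trivial, then $H^{p-1}\equiv e\eta$ already over $K$, and
Lemma~\ref{div} says that $\Ch^m(Y)\to\Ch^m(Y_K)$ is surjective for $m<d$
(cf.~\cite[Thm.~SC.1]{KM13}).
\end{rem}

\begin{thebibliography}{KM13}

\bibitem[Br03]{Br03} P.~Brosnan, Steenrod operations in Chow theory.
\emph{Trans. Amer. Math. Soc.} 355 (2003), 1869--1903.

\bibitem[Fi13]{Fi13} R.~Fino, Around rationality of cycles.
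\emph{Cent. Eur. J. Math.} 11 (2013); arXiv:1111.4143.

\bibitem[Ka13]{Ka13} N.~Karpenko, Variations on a theme of rationality of
cycles. \emph{Cent. Eur. J. Math.} 11 (2013).

\bibitem[KM13]{KM13} N.~Karpenko, A.~Merkurjev, On standard norm varieties.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 46 (2013), no.~1; arXiv:1201.1257.

\bibitem[Ro06]{Ro06} M.~Rost, On the basic correspondence of a splitting
variety. Notes, 2006,
\url{https://www.math.uni-bielefeld.de/~rost/data/bkc-c.pdf}.

\bibitem[Se16]{Se16} N.~Semenov, Motivic construction of cohomological
invariants. \emph{Comment. Math. Helv.} 91 (2016); arXiv:0905.4384.

\bibitem[Vi07]{Vi07} A.~Vishik, Generic points of quadrics and Chow groups.
\emph{Manuscripta Math.} 122 (2007), 365--374.

\bibitem[Za09]{Za09} K.~Zainoulline, Special correspondences and Chow traces
of Landweber-Novikov operations. \emph{J. Reine Angew. Math.} 628 (2009);
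arXiv:0708.3747.

\end{thebibliography}

\end{document}
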